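\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}

\begin{document}

\title{A Short Proof of Backward Uniqueness for Bounded Mild Solutions of 3D Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Yang and Yuan proved that a bounded mild solution of the forced Navier-Stokes equations in $\R^3$ with bounded vorticity is determined by its final data. We give a short proof of their theorem, which also removes the assumption on the vorticity. The difference of two solutions is divided by $1+|x|^2$ and measured in $H^{-1}$. Hardy's inequality in the frequency variable then controls the pressure, and the conclusion follows by completing a square in an ordinary differential equation.
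\end{abstract}

\section{Introduction}\label{intro}

This note concerns the incompressible Navier-Stokes system on $\R^3\times[0,T]$, with the velocity prescribed at the last instant:
\begin{equation}\label{ns}
\begin{cases}
\p_t u-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=f,\\
\nabla\cdot u=0,\\
u|_{t=T}=u_T .
\end{cases}
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. The force $f$ and the bounded field $u_T$ are given. Solutions are taken to be bounded and mild, as defined in Section \ref{pre}, and they need not decay at infinity. Backward uniqueness is the statement that \eqref{ns} has at most one such solution.

\subsection{Background}

For parabolic equations in a Hilbert space, backward uniqueness is classical. Lions and Malgrange \cite{LM} and Lees and Protter \cite{LP} obtained it from energy estimates with weights in time, and Agmon and Nirenberg \cite{AN} from logarithmic convexity. Bardos and Tartar \cite{BT} and Ghidaglia \cite{G} developed versions that apply to regular flows of finite energy. Rough coefficients are treated in \cite{K,DJP}.

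Without decay, the non-local pressure becomes an obstacle. If $u_T=0$, one can pass to the vorticity, which obeys a pointwise differential inequality when the flow is regular and unforced. This is the route of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. For general $u_T$ the vorticity equation for the difference of two solutions still contains the difference of the velocities, so it remains non-local. If $f=0$, one can instead continue both solutions past $T$ and use the time analyticity proved by Dong and Zhang \cite{DZ}. A general force, however, destroys analyticity.

Lei, Yang and Yuan \cite{LYY} settled the problem for general $f$ and $u_T$, under the assumption that the vorticities are bounded. As an application, they showed that the axial symmetry of an unforced flow propagates backward in time. Theirs is the only proof in this generality that we know of. It combines a space-time Carleman-type inequality with a polynomial weight, a weighted bound for the pressure obtained by splitting a singular kernel, and a series of integrations by parts that trade velocity gradients for vorticities.

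\subsection{Main Result}

We prove the following form of \cite[Theorem 1.1]{LYY}.

\begin{theorem}\label{main}
Let $u_1$ and $u_2$ be bounded mild solutions of \eqref{ns} on $\R^3\times[0,T]$ with the same force, and suppose that $u_1(T)=u_2(T)$. Then $u_1(t)=u_2(t)$ and $\nabla p_1(t)=\nabla p_2(t)$ for every $t\in[0,T]$.
\end{theorem}

\begin{remark}
The statement in \cite{LYY} also requires $\nabla\times u_1$ and $\nabla\times u_2$ to be bounded. Here no derivative of $u_1$ or $u_2$ is used. The proof also gives a stability estimate, see Remark \ref{stab}.
\end{remark}

\begin{remark}
As noted in \cite{LYY}, mildness cannot be dropped. For any smooth vector function $b(t)$ with $b(T)=0$, the pair $u=b(t)$, $p=-b'(t)\cdot x$ solves \eqref{ns} with $f=0$ and $u_T=0$.
\end{remark}

\subsection{Main Ingredients}

Throughout, let
\[
\rho(x)=\frac1{1+|x|^2},\qquad v=\rho\,(u_1-u_2).
\]
Since $\rho\in L^2(\R^3)$, the field $v$ is square integrable. We show that
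\begin{equation}\label{key}
\|\p_tv+(1-\Delta)v\|_{H^{-1}}\le C\|v\|_{L^2},
\end{equation}
and that this inequality alone forces $v\equiv0$ when $v(T)=0$. Three choices make the argument short.

\smallskip
\noindent\textit{(a) Constant coefficients.} Every term created by $\rho$ is put on the right of \eqref{key}. The operator on the left is then diagonal in frequency, and one identity for an ordinary differential equation replaces the space-time commutator calculation of \cite{LYY}. It applies on all of $[0,T]$ at once, so there is no cut-off, approximation or iteration.

\smallskip
\noindent\textit{(b) A negative norm.} The $H^{-1}$ norm absorbs the divergence in the nonlinear term. The gradients of $u_1$ and $u_2$ never appear, and all the estimates involving the vorticity become unnecessary.

\smallskip
\noindent\textit{(c) The exact weight.} Under the Fourier transform, multiplication by $\rho^{-1}$ becomes $1-\Delta_\xi$. The weighted bound for the pressure therefore reduces to the Leibniz rule and Hardy's inequality.

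\smallskip
Two ideas are taken from \cite{LYY}: to use a polynomial weight, and to exploit the divergence form of the nonlinearity in order to go beyond the Muckenhoupt range. Our Lemma \ref{leray} is a counterpart, one derivative lower, of the case $k=2$ of their Lemma 4.1. The measure $\rho^2dx$ also occurs in the study of the pressure by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, and the norms $\|\rho\,\cdot\|_{H^s}$ occur in \cite{L}. Negative norms are a known device in backward uniqueness with rough coefficients, see for instance \cite{DJP}. No result of these papers is used below.

\subsection{Structure of the Paper}

Section \ref{pre} recalls mild solutions and derives the equation for the difference of two of them. Section \ref{time} shows that \eqref{key} implies backward uniqueness. Section \ref{pf} verifies \eqref{key} and concludes.

\smallskip
\noindent\textit{Notations.} The symbol $\lesssim$ hides an absolute constant. We write $\cS$ for the Schwartz class on $\R^3$ and $\langle\cdot,\cdot\rangle$ for the distributional pairing. Repeated indices are summed, $(\nabla\cdot G)_i=\p_jG_{ij}$ and $(\nabla\psi)_{ij}=\p_j\psi_i$. The Fourier transform acts in $x$ and is unitary, and $\|g\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat g|^2d\xi$. The Leray projector $\PP$ has symbol $I-\xi\otimes\xi/|\xi|^2$.

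\section{Preliminary}\label{pre}

\begin{definition}
A bounded mild solution is a distributional solution $u\in L^\infty(\R^3\times(0,T))$ of \eqref{ns} such that
\begin{equation}\label{mild}
u(t)=e^{(t-s)\Delta}u(s)+\int_s^te^{(t-\tau)\Delta}\PP\big[f-\nabla\cdot(u\otimes u)\big](\tau)\,d\tau
\end{equation}
for all $0\le s\le t\le T$. Its pressure is given by $\nabla p=(I-\PP)[f-\nabla\cdot(u\otimes u)]$.
\end{definition}

Any force for which these formulas make sense is allowed, since it will cancel.

\begin{remark}
We recall the meaning of the nonlinear term. The operator $e^{t\Delta}\PP$ is convolution with the Oseen tensor $O(\cdot,t)$, and $|\nabla O(x,t)|\lesssim(|x|+\sqrt t)^{-4}$, see \cite{KNSS}. Thus $\|\nabla O(\cdot,t)\|_{L^1}\lesssim t^{-1/2}$, and for a bounded matrix field $G$ one defines $e^{t\Delta}\PP\nabla\cdot G$ by convolution with $\nabla O(\cdot,t)$. Writing $\psi=\int_0^\infty e^{-t}e^{t\Delta}(1-\Delta)\psi\,dt$, we also get $\|\nabla\PP\psi\|_{L^1}\lesssim\|(1-\Delta)\psi\|_{L^1}$ for vector fields $\psi\in\cS$. Hence
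\begin{equation}\label{dual}
\langle\PP\nabla\cdot G,\psi\rangle:=-\langle G,\nabla\PP\psi\rangle
\end{equation}
defines a tempered distribution. By Fubini's theorem, its image under $e^{t\Delta}$ is the convolution just described.
\end{remark}

Given two bounded mild solutions with the same force, put
\[
w=u_1-u_2,\qquad G=u_1\otimes w+w\otimes u_2,\qquad M=\|u_1\|_{L^\infty_{t,x}}+\|u_2\|_{L^\infty_{t,x}} .
\]
Then $G=u_1\otimes u_1-u_2\otimes u_2$ and $|G|\le M|w|$. Subtracting the two copies of \eqref{mild} gives
\[
\langle w(t),\psi\rangle=\langle w(0),e^{t\Delta}\psi\rangle+\int_0^t\langle G(\tau),\nabla\PP e^{(t-\tau)\Delta}\psi\rangle\,d\tau,\qquad\psi\in\cS .
\]
Apply this with $\Delta\psi$ in place of $\psi$ and integrate in time. By Fubini's theorem and the identity $\int_0^re^{t\Delta}\Delta\psi\,dt=e^{r\Delta}\psi-\psi$ in $\cS$, the result is
\begin{equation}\label{diff}
w(t)=w(0)+\int_0^t\big(\Delta w-\PP\nabla\cdot G\big)\,d\tau\quad\text{in }\cS',\qquad 0\le t\le T.
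\end{equation}
In particular $w$ is continuous in time with values in $\cS'$, so the bound $\|w(t)\|_{L^\infty}\le M$ holds for every $t\in[0,T]$.

\section{A Weighted Estimate in Time}\label{time}

The following estimate involves only the heat operator.

\begin{theorem}\label{weight}
Let $v\in L^2(0,T;L^2)$ and $g\in L^2(0,T;H^{-1})$. Assume that for every $t\in[0,T]$ we have $v(t)\in L^2$ and
\begin{equation}\label{heat}
v(t)=v(0)+\int_0^t(\Delta v-v+g)\,d\tau\quad\text{in }\cS'.
\end{equation}
Assume also that $\|g(t)\|_{H^{-1}}^2\le2k\|v(t)\|_{L^2}^2$ for some constant $k>0$ and almost every $t$. Then, for all $s\in[0,T]$ and all $a>0$,
\begin{equation}\label{est}
\|v(s)\|_{H^{-1}}^2\le\frac1a\|v(s)\|_{L^2}^2+\exp\big(2aTe^{kT}\big)\,\|v(T)\|_{H^{-1}}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The uniqueness statement contained in \eqref{est} belongs to the classical theory \cite{LM,BT,G}. The double exponential weight $h$ below is that of \cite{Y,CY}, and the indefinite form $q$ resembles those used for cone conditions in the theory of inertial manifolds \cite{Z}. We work at a fixed frequency, so that no regularity of $v$ has to be established first.
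\end{remark}

\begin{proof}
Set
\[
\mu=1+|\xi|^2,\qquad\sigma(t)=ae^{kt},\qquad h(t)=\exp\Big(2\int_s^t\sigma\,d\tau\Big).
\]
By \eqref{heat}, for every $t$ we may represent $\hat v(t)$ by $\hat v(\xi,0)+\int_0^t(\hat g-\mu\hat v)(\xi,\tau)\,d\tau$. For almost every $\xi$, this function is absolutely continuous in $t$ and solves $\p_t\hat v=-\mu\hat v+\hat g$. Fix such a $\xi$ and consider
\[
q=\Big(\frac1\mu-\frac1\sigma\Big)|\hat v|^2=\frac{\sigma-\mu}{\mu\sigma}\,|\hat v|^2 .
\]
Since $(-1/\sigma)'=k/\sigma$, we have
\begin{align*}
\p_tq+2\sigma q
&=\frac k\sigma|\hat v|^2+\frac2{\mu\sigma}\Big((\sigma-\mu)^2|\hat v|^2+(\sigma-\mu)\operatorname{Re}\big(\hat g\cdot\overline{\hat v}\big)\Big)\\
&=\frac1\sigma\Big(k|\hat v|^2-\frac{|\hat g|^2}{2\mu}\Big)+\frac2{\mu\sigma}\Big|(\sigma-\mu)\hat v+\frac{\hat g}2\Big|^2 .
\end{align*}
Discard the last square and multiply by $h$, so that the left side becomes $\p_t(hq)$. Integrate first over $t\in(s,T)$ and then over $\xi$. All the remaining terms are absolutely integrable by hypothesis, and
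\[
h(T)\int_{\R^3}q(\xi,T)\,d\xi-\int_{\R^3}q(\xi,s)\,d\xi
\ge\int_s^T\frac h\sigma\Big(k\|v\|_{L^2}^2-\frac12\|g\|_{H^{-1}}^2\Big)dt\ge0 .
\]
This gives \eqref{est}, because $\int q\,d\xi=\|v\|_{H^{-1}}^2-\sigma^{-1}\|v\|_{L^2}^2$, $\sigma\ge a$ and $h(T)\le\exp(2aTe^{kT})$.
\end{proof}

\section{Proof of the Main Result}\label{pf}

Let $w$, $G$ and $M$ be as in Section \ref{pre}, and let $v=\rho w$. Then $\|v(t)\|_{L^2}\le M\|\rho\|_{L^2}$ for every $t$. Multiply \eqref{diff} by $\rho$ and use
\[
\rho\Delta w=\Delta(\rho w)-2\p_j(w\,\p_j\rho)+w\Delta\rho .
\]
We find that $v$ satisfies \eqref{heat} with
\begin{equation}\label{g}
g=(\rho+\Delta\rho)w-2\p_j(w\,\p_j\rho)-\rho\,\PP\nabla\cdot G .
\end{equation}
Only the last term is non-local. The next lemma bounds it.

\begin{lemma}\label{leray}
Every bounded matrix field $G$ on $\R^3$ satisfies
\[
\|\rho\,\PP\nabla\cdot G\|_{H^{-1}}\lesssim\|\rho G\|_{L^2}.
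\]
\end{lemma}

\begin{proof}
Take a vector field $\varphi\in\cS$ and put $\psi=\rho\varphi\in\cS$. By \eqref{dual}, $\langle\rho\,\PP\nabla\cdot G,\varphi\rangle=-\langle\rho G,(1+|x|^2)\nabla\PP\psi\rangle$. It therefore suffices to prove
\begin{equation}\label{test}
\|(1+|x|^2)\nabla\PP\psi\|_{L^2}\lesssim\|\varphi\|_{H^1}.
\end{equation}
The symbol $m(\xi)$ of $\nabla\PP$ is homogeneous of degree one and smooth away from the origin, so
\[
|m|\lesssim|\xi|,\qquad|\nabla m|\lesssim1,\qquad|\nabla^2m|\lesssim|\xi|^{-1}.
\]
These pointwise derivatives are also the distributional ones. Indeed, $m$ and $\nabla m$ are bounded near the origin, so integration by parts on $\{|\xi|>\varepsilon\}$ leaves boundary terms of size $O(\varepsilon^2)$. Since $(1-\Delta_\xi)\hat\psi=\hat\varphi$, the Fourier transform of $(1+|x|^2)\nabla\PP\psi$ is
\[
(1-\Delta_\xi)(m\hat\psi)=m\hat\varphi-2\,\p_jm\,\p_j\hat\psi-(\Delta m)\hat\psi .
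\]
The first term has $L^2$ norm $\lesssim\|\nabla\varphi\|_{L^2}$. For the other two we use Hardy's inequality, $\||\xi|^{-1}\phi\|_{L^2}\le2\|\nabla\phi\|_{L^2}$ for $\phi\in H^1(\R^3)$. Their $L^2$ norms are at most a constant times
\[
\|\nabla\hat\psi\|_{L^2}+\big\||\xi|^{-1}\hat\psi\big\|_{L^2}\le3\|\nabla\hat\psi\|_{L^2}=3\big\||x|\rho\varphi\big\|_{L^2}\le3\|\varphi\|_{L^2}.
\]
Plancherel's theorem now gives \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|\nabla\rho|=2|x|\rho^2\le\rho$ and $|\Delta\rho|=\big|2|x|^2-6\big|\rho^3\le6\rho$. Together with Lemma \ref{leray} and $|G|\le M|w|$, this bounds the three terms of \eqref{g}. For almost every $t$,
\[
\|g\|_{H^{-1}}\le7\|v\|_{L^2}+2\|v\|_{L^2}+CM\|v\|_{L^2},
\]
where $C$ is an absolute constant. The map $t\mapsto g(t)\in H^{-1}$ is weakly measurable, hence measurable. So Theorem \ref{weight} applies with $2k=(9+CM)^2$. As $v(T)=0$, it yields
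\[
\|v(s)\|_{H^{-1}}^2\le\frac1a\|v(s)\|_{L^2}^2\qquad\text{for all }s\in[0,T]\text{ and all }a>0 .
\]
Letting $a\to\infty$ gives $v(s)=0$. Since $\rho>0$, we conclude that $u_1(s)=u_2(s)$ for every $s\in[0,T]$. Then $G(s)=0$, and therefore $\nabla p_1(s)-\nabla p_2(s)=-(I-\PP)\nabla\cdot G(s)=0$.
\end{proof}

\begin{remark}\label{stab}
The equality of the final data was used only at the end. Suppose instead that $\varepsilon=\|\rho(u_1-u_2)(T)\|_{H^{-1}}$ lies in $(0,1)$. Choosing $a$ in \eqref{est} so that $2aTe^{kT}=\log(1/\varepsilon)$ gives
\[
\sup_{0\le t\le T}\|\rho(u_1-u_2)(t)\|_{H^{-1}}^2\le\frac{C(M,T)}{\log(1/\varepsilon)} .
\]
\end{remark}

\end{document}
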